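\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\init}{\textnormal{in}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\jx}{\langle x\rangle}

\title[Finite-energy singularities for the Landau equation]{The Landau equation: Finite-time singularities with finite mass and energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct finite-time singularities for the inhomogeneous Landau equation in the whole physical range $-3\le\gamma\le1$, Coulomb interactions included. The initial data are smooth, positive and bounded, and have finite mass, energy and entropy. The solution is classical for $t<1$ and stays bounded, but at $t=1$ it loses H\"older continuity of every order at bounded velocities. This loss is caused by collisions. For $\gamma<1$ the temperature can be made to blow up at a single point, and for $\gamma<-1/3$ so can the density. The singularity persists under small relative perturbations of the data. Our data have slowly decaying velocity tails; the problem for rapidly decaying data remains open.
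\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The Landau equation for a particle density $f(t,x,v)\ge0$, with $x,v\in\R^3$, reads
\begin{equation}\label{eq:L}
\T f:=\partial_tf+v\cdot\nabla_xf=Q(f),\qquad
Q(f)=\dv_v\int\Phi(v-v_*)\big(f_*\nabla_vf-f\nabla_{v_*}f_*\big)\,dv_*,
\end{equation}
where $f_*=f(t,x,v_*)$ and $\Phi(z)=|z|^\gamma(|z|^2\Id-z\otimes z)$. The physical range is $-3\le\gamma\le1$, and $\gamma=-3$ describes a Coulomb plasma. We work with the non-divergence form
\[
Q(f)=A[f]:\nabla_v^2f+c[f]f,\qquad A[f]=\Phi*f,\qquad
c[f]=\begin{cases}2(3+\gamma)\,|\cdot|^\gamma*f,&\gamma>-3,\\ 8\pi f,&\gamma=-3.\end{cases}
\]

Whether \eqref{eq:L} can break down from smooth data is a central question in kinetic theory. It does not in the homogeneous case \cite{GS}, near equilibrium \cite{Guo}, or for suitable data near vacuum \cite{Luk,Cha,Li}. Two constructions of singularities are available. Bedrossian, Chen, Gualdani, Ji, Vicol and Yang \cite{BCGJVY} lifted an implosion of the Euler equations to \eqref{eq:L} for $\gamma\in(\sqrt3,2]$. Their solutions remain bounded while every H\"older norm blows up. Golding, Henderson and Silvestre \cite{GHS} showed that no known Euler implosion can be lifted to the physical range. More recently, Caja-Lopez, Gualdani and Nota \cite{CGN} observed, following Nikolskii's work on the Boltzmann equation, that data $g(x+v)$ lead to a hydrodynamic implosion for every $\gamma\ge-3$. These homoenergetic solutions have infinite mass and energy, they implode at all points at once, and for $\gamma=-3$ the function $f$ stays smooth up to the implosion time.

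We prove that, throughout the physical range, solutions with finite mass, energy and entropy can lose their regularity in finite time. Fix $\gamma\in[-3,1]$ and an exponent $k$ with
\begin{equation}\label{eq:k}
\max\Big\{0,\frac{7+3\gamma}2\Big\}\le k\le\frac{9+3\gamma}2,\qquad k<5+\gamma .
\end{equation}
Such a $k$ always exists. Put $\beta=\frac{1-\gamma}2$, $b=4+\gamma-k$, $N=\frac{50}{1+b}$ and $\omega(s)=(1+\log s)^{-3}$. Our solutions are modeled on the following solution of $\T\Psi=0$:
\begin{equation}\label{eq:Psi}
\Psi=\langle v\rangle^{-k}\,\omega(\langle v\rangle)\,P^{-N/2},\qquad
P=1+\langle v\rangle^{2b}|x+(1-t)v|^2+\langle v\rangle^{2\beta-2}|x\times v|^2 .
\end{equation}
A \emph{classical solution} is a continuous function on $[0,1)\times\R^6$ such that, for $t>0$, the derivatives $\nabla_vf$, $\nabla_v^2f$ and $\T f$ are continuous and the equation holds pointwise.

\begin{theorem}[Existence up to time one]\label{thm:exist}
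There is $\delta>0$, depending only on $\gamma$ and $k$, with the following property. Let $0<\eps\le\delta/2$, and let $f_\init\in C^\infty(\R^6)$ satisfy
\begin{equation}\label{eq:data}
|f_\init-\eps\Psi(0)|\le\delta\eps\Psi(0).
\end{equation}
Then \eqref{eq:L} has a classical solution on $[0,1)$ with datum $f_\init$ and $0\le f\le\delta\Psi$. Every such solution is locally H\"older continuous for $0<t<1$ and satisfies
\begin{equation}\label{eq:twosided}
\tfrac12\eps\Psi\le f\le\tfrac32\eps\Psi,\qquad
\sup_{t<1}\iint\big(1+|x|^2+|v|^2+|\log f|\big)f\,dx\,dv<\infty .
\end{equation}
\end{theorem}

In particular $f$ is bounded. We write $\rho=\int f\,dv$, $\mathcal E=\int|v|^2f\,dv$ and $\theta=\frac1{3\rho}\min_u\int|v-u|^2f\,dv$ for its density, energy density and temperature.

\begin{theorem}[Singularity at time one]\label{thm:blowup}
Every solution in Theorem \ref{thm:exist} has the following properties.
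\begin{enumerate}[label=\roman*)]
\item For all $\alpha,R\in(0,1)$, $f$ does not belong to $C^\alpha((1-R,1)\times B_R\times B_1)$. If $\gamma<1$, then moreover
\[
\limsup_{t\to1^-}\ \sup_{|v|\le1}\,[f(t,\cdot,v)]_{C^\alpha(B_R)}=\infty .
\]
\item If $k<5$, which \eqref{eq:k} allows for every $\gamma<1$, then as $t\to1^-$
\[
\mathcal E(t,0)\approx\eps\,(1-t)^{-\frac{5-k}{1+b}}\,|\log(1-t)|^{-3},\qquad\theta(t,0)\to\infty .
\]
If $k<3$, which \eqref{eq:k} allows for every $\gamma<-\frac13$, then also
\[
\rho(t,0)\approx\eps\,(1-t)^{-\frac{3-k}{1+b}}\,|\log(1-t)|^{-3},\qquad\theta(t,0)\approx(1-t)^{-\frac2{1+b}} .
\]
\item Away from the origin, $\rho+\mathcal E\lesssim\eps|x|^{-3}$ uniformly in $t<1$. If $\gamma\le0$, then $f$ is locally H\"older continuous up to $t=1$ in $\{x\neq0\}$.
\item If $k\ge5$, which \eqref{eq:k} allows for every $\gamma\ge\frac13$, then $\rho$, $\mathcal E$ and $\int f|\log f|\,dv$ are bounded on $[0,1)\times\R^3$.
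\end{enumerate}
\end{theorem}

For Coulomb interactions $k=0$ and $b=1$, so that $\rho(t,0)\approx\eps(1-t)^{-3/2}|\log(1-t)|^{-3}$ and $\theta(t,0)\approx(1-t)^{-1}$. If we only ask for the blow-up of first derivatives, the data may decay faster.

\begin{theorem}[Faster decay]\label{thm:decay}
Let $\gamma\in[-3,1]$ and $m<5+\gamma$. There is a classical solution on $[0,1)$, with smooth positive datum and finite mass, energy and entropy, such that $f\le\langle v\rangle^{-m}$ and
\[
\lim_{t\to1^-}\ \sup_{|v|\le1}|\T f(t,0,v)|=\infty .
\]
\end{theorem}

We add several comments.

\textbf{Initial data.} Condition \eqref{eq:data} holds on a neighborhood of $\eps\Psi(0)$ in a weighted supremum norm. No symmetry is required, and $\eps$ can be arbitrarily small. The initial density and energy density are bounded. The velocity tails are heavy, however, and the derivatives of the data need not be bounded at infinity. These data lie outside the local theory of \cite{HST}, and our results do not decide whether Schwartz data can blow up when $\gamma\le\sqrt3$. We do not prove uniqueness either. We show instead that all solutions below $\delta\Psi$ blow up. For $\gamma<1$ the same is true of all solutions below any multiple of $\Psi$ (Remark \ref{rem:class}).

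\textbf{The mechanism.} The profile $\Psi$ consists of thin beams of ever faster particles, all aimed at the origin at time one. Since $\Psi$ is smooth across $t=1$, free transport alone causes no loss of regularity, although it does account for the rates in ii). The singularity in i) appears because each beam heats the slow particles near the origin, and the faster beams do so on shorter scales. The main difficulty is that the beams must be thin in order to have finite energy, and collisions tend to spread them. We show that they survive at the critical width $|v|^{-\beta}$.

\textbf{Comparison with conditional regularity results.} For $m>5+\gamma$, the estimate of \cite{GHS} propagates $\|\langle v\rangle^mf\|_{L^\infty}$ as long as $\|\langle v\rangle^{3+\gamma}f\|_{L^\infty}$ is integrable in time. For small data this keeps $A[f]$ locally bounded well past $t=1$. Theorem \ref{thm:decay} therefore reaches every decay rate below the threshold at which our mechanism is excluded. Since \eqref{eq:k} always allows $k\ge3+\gamma$, Theorem \ref{thm:blowup} also shows that the continuation criteria of \cite{GH,GHS} fail without their decay assumption on the data.

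For hard potentials, Snelson \cite{Sn} obtained uniform regularity from upper bounds on the mass, energy and entropy densities and a positive lower bound on $\rho$ over all of $\R^3$. By i) and iv), a lower bound on compact sets is not enough when $\gamma\ge\frac13$.

\textbf{Related ideas.} The variable $x+(1-t)v$ comes from \cite{CGN}. Barriers that follow the free flow go back to Illner and Shinbrot \cite{IS}, and the corrector in Lemma \ref{lem:comparison} is a variant of the multiplier of Lions and Perthame \cite{LP}. Focusing from infinity is the source of the dispersive blow-up of Bona and Saut \cite{BS}. Chen and Holmer \cite{CH} used families of crossing tubes to prove ill-posedness for a cutoff Boltzmann equation.

\textbf{Structure of the paper.} Section \ref{sec:profile} explains the exponents and estimates the moments of $\Psi$. Section \ref{sec:exist} contains the key bound, Proposition \ref{prop:key}, and the proof of Theorem \ref{thm:exist}. Theorems \ref{thm:blowup} and \ref{thm:decay} are proved in Section \ref{sec:blowup}.

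\textbf{Notation.} We write $\langle v\rangle=(1+|v|^2)^{1/2}$ and
\[
\lambda=\langle v\rangle,\qquad\tau=1-t\in(0,1],\qquad r=|x|,\qquad w=x+\tau v .
\]
A star denotes evaluation at $v_*$. Sums over $V$ run over $1,2,4,\dots$. Unless stated otherwise, the constants in $\lesssim$ and $\approx$ depend only on $\gamma$ and $k$. Condition \eqref{eq:k} gives
\begin{equation}\label{eq:exponents}
k\ge0,\qquad b>-1,\qquad\beta-1\le b\le\beta,\qquad0\le\beta\le2,\qquad k+b+2\beta=5,\qquad N\ge16 .
\end{equation}

\section{The focusing profile}\label{sec:profile}

We begin with a heuristic that motivates \eqref{eq:Psi}; it is not used in the proofs. The particles of speed about $V$ form a beam of amplitude $V^{-k}\omega(V)$. In the variable $w$, this beam has length $V^{-b}$ and width $V^{-\beta}$. Its energy is
\[
V^{5-k-b-2\beta}\omega(V)=\omega(V).
\]
At the focus it produces a diffusion coefficient $V^{5+\gamma-k}\omega(V)$ during a time $V^{-1-b}$. It thus heats the slow particles by an amount $\omega(V)$. The weight $\omega$ is summable over dyadic $V$, so the energy is finite. It decays more slowly than any power, so the heating is not H\"older continuous. Finally, a particle of speed $V$ crosses the slow gas in time $V^{-1}$ and feels a diffusion $V^{\gamma+2}$. It is displaced by $V^{(\gamma-1)/2}=V^{-\beta}$, which is exactly the width of the beam.

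We now turn to the estimates. Set
\[
D=\frac1\lambda+\frac{\tau\lambda^b+r\lambda^{\beta-1}}{\sqrt P}.
\]
Write $P=1+|Y|^2$ with $Y=(\lambda^bw,\lambda^{\beta-1}x\times v)$. Since $w$ and $x\times v$ are affine in $v$, we have $|\nabla_vY|\lesssim D\sqrt P$ and $|\nabla_v^2Y|\lesssim D\sqrt P/\lambda$. Consequently
\begin{equation}\label{eq:derivatives}
|\nabla_v^jP|\lesssim D^jP,\qquad|\nabla_v^j\Psi|\lesssim D^j\Psi,\qquad j=1,2 .
\end{equation}

Fix $(t,x)$. For dyadic $V$ let $S_V=\{V\le\lambda_*<2V\}$ and $\rho_V=\int_{S_V}\Psi_*\,dv_*$, and define
\[
H=\min\Big\{V,\frac{V^{-b}}\tau\Big\},\qquad
h=\min\Big\{V,\frac1{\tau V^b+rV^{\beta-1}}\Big\}\le H,\qquad
\sigma_V=V^bH=\min\Big\{V^{1+b},\frac1\tau\Big\}.
\]
Split $v_*=(v_1,v_\perp)$ into components parallel and orthogonal to $x$, in any direction if $x=0$. Then $|w_*|^2=(r+\tau v_1)^2+\tau^2|v_\perp|^2$ and $|x\times v_*|=r|v_\perp|$. Hence $S_V\cap\{P_*\le4^j\}$ lies in a cylinder $\mathcal C_j$ of radius $C2^jh$ and length $C2^jH$, and
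\begin{equation}\label{eq:cover}
\Psi_*\mathbf 1_{S_V}\lesssim V^{-k}\omega(V)\sum_{j\ge0}2^{-jN}\mathbf 1_{\mathcal C_j}.
\end{equation}
In one regime there is a further gain:
\begin{equation}\label{eq:gain}
\text{if }\tau V<r/4,\text{ then }|w_*|\ge r/2\text{ and }P_*\gtrsim(V^br)^2\text{ on }S_V .
\end{equation}
In that case we may multiply the right side of \eqref{eq:cover} by $(V^br)^{-n}$, for any $0\le n\le3$, if we replace $N$ by $N-3$. This replacement does not affect any of the sums in $j$ below.

Define $\Gamma(\tau)=\sum_V\omega(V)\sigma_V$. This function is continuous on $(0,1]$, satisfies $\Gamma\ge1$, and
\begin{equation}\label{eq:Gamma}
\int_0^1\Gamma(\tau)\,d\tau=\sum_V\omega(V)\big(1+(1+b)\log V\big)<\infty .
\end{equation}

\begin{lemma}[Moments]\label{lem:moments}
Let $\bar\rho=\int\Psi\,dv$. For all $t\in[0,1)$ and $x\in\R^3$,
\begin{gather}
V^{\gamma+2}\rho_V\lesssim\omega(V)\,\sigma_V\,(h/V)^2,\qquad\int\lambda^{\gamma+2}\Psi\,dv\lesssim\Gamma(\tau),\label{eq:m1}\\
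r^2\bar\rho\lesssim\jx^{-3},\qquad\int\lambda^2\Psi\,dv\lesssim r^{-3}.\label{eq:m2}
\end{gather}
If $\gamma\ge0$, then $\bar\rho\lesssim\jx^{-3}$. Moreover,
\begin{equation}\label{eq:m3}
\iint\big(1+|x|^2+|v|^2+|\log\Psi|\big)\Psi\,dx\,dv\lesssim1 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:cover}, $\rho_V\lesssim V^{-k}\omega(V)h^2H$. Since $\gamma+2-k=b-2$, this gives \eqref{eq:m1}.

Next, $rh\le V^{1-\beta}$, so
\[
r^2\rho_V\lesssim\omega(V)V^{b-3}H\le\omega(V)V^{b-2}.
\]
As $b\le2$, summation gives $r^2\bar\rho\lesssim1$. To obtain decay in $r$ we distinguish two cases.
\begin{itemize}
\item If $\tau V\ge r/4$, then $H\le V^{-b}/\tau$ gives $r^2V^2\rho_V\lesssim\omega(V)/r$. Also $V\ge r/4$, so $r^2\rho_V\lesssim\omega(V)r^{-3}$.
\item If $\tau V<r/4$, we use \eqref{eq:gain}. With $n=1$ it gives $r^2V^2\rho_V\lesssim\omega(V)/r$. With $n=3$ it gives $r^2\rho_V\lesssim\omega(V)V^{-2-2b}r^{-3}\le\omega(V)r^{-3}$.
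\end{itemize}
Summing over $V$ proves \eqref{eq:m2}. If $\gamma\ge0$, then $k\ge7/2$, so $\bar\rho\lesssim1$ and hence $\bar\rho\lesssim\jx^{-3}$.

For \eqref{eq:m3}, fix $v$ and integrate in $w$, using $x\times v=w\times v$. This gives $\int P^{-n/2}\,dx\lesssim\lambda^{-b-2\beta}$ for $n\ge4$. We have $|x|\lesssim\lambda\sqrt P$ and $|\log\Psi|\lesssim\lambda^2P$. The left side of \eqref{eq:m3} is therefore at most $C\int\lambda^{2-k-b-2\beta}\omega(\lambda)\,dv=C\int\lambda^{-3}\omega(\lambda)\,dv<\infty$.
\end{proof}

\section{Existence up to the focusing time}\label{sec:exist}

\subsection{A priori estimates}

Let $Z=\int|v-v_*|^{\gamma+2}\Psi_*\,dv_*$, so that $0\le f\le\delta\Psi$ implies $|A[f]|\le\delta Z$. By \eqref{eq:derivatives}, the quantity $ZD^2+c[\Psi]$ bounds the rate at which collisions deform $\Psi$. We show that it is dominated by a function whose integral along every free trajectory is bounded.

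\begin{proposition}\label{prop:key}
With $\gamma_+=\max\{\gamma,0\}$,
\begin{equation}\label{eq:key}
ZD^2+c[\Psi]\lesssim\Gamma(\tau)+\Big(\lambda^{\gamma_+}+\frac\lambda P\Big)\jx^{-3}\lesssim\Gamma(\tau)+\lambda\jx^{-3}.
\end{equation}
\end{proposition}

\begin{proof}
Let $W$ be dyadic with $W\le\lambda<2W$, and let $Z_V$ be the contribution of $S_V$ to $Z$.

(1) \emph{Slower particles: $V\le W/8$.} Here $|v-v_*|\approx\lambda$, so $Z_V\lesssim\lambda^{\gamma+2}\rho_V$. From $\tau\lambda\lesssim|w|+r$ and $b\le\beta$ we get $D^2\lesssim\lambda^{-2}+r^2\lambda^{2\beta-2}/P$. Since $\gamma+2\beta=1$,
\[
\sum_{V\le W/8}Z_VD^2\lesssim\lambda^\gamma\sum_{V\le W/8}\rho_V+\frac\lambda P\,r^2\bar\rho .
\]
The last term is bounded by \eqref{eq:m2}. If $\gamma\le0$, then $\lambda^\gamma\rho_V\le V^{\gamma+2}\rho_V$, and the sum is $O(\Gamma)$ by \eqref{eq:m1}. If $\gamma>0$, we use $\bar\rho\lesssim\jx^{-3}$.

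(2) \emph{Faster particles: $V\ge8W$.} Here $|v-v_*|\approx V$, so $Z_V\lesssim\omega(V)\sigma_V(h/V)^2$. From $r\le|w|+\tau\lambda$ and $\beta-1\le b\le\beta$ we get $D^2\lesssim1+\tau^2\lambda^{2\beta}$. Moreover $h\le V^{-b}/\tau$, so
\[
\tau^2\lambda^{2\beta}(h/V)^2\le V^{2(\beta-1-b)}\le1 .
\]
Thus $Z_VD^2\lesssim\omega(V)\sigma_V$, and the sum is $O(\Gamma)$.

(3) \emph{Comparable speeds: $W/4\le V\le4W$.} There are at most five such $V$, and for each of them $D\lesssim1/h$. If $\gamma\ge-2$, then $Z_V\lesssim V^{\gamma+2}\rho_V$, so \eqref{eq:m1} gives $Z_VD^2\lesssim\omega(V)\sigma_V\le\Gamma$.

Suppose $\gamma<-2$, so that $b>1/2$. A cylinder $\mathcal C$ of radius $h'$ and length $H'\ge h'$ meets any ball of radius $s$ in a set of measure at most $C\min\{s^3,h'^2s,h'^2H'\}$. Summing over dyadic $s$ gives
\[
\int_{\mathcal C}|v-v_*|^{\gamma+2}\,dv_*\lesssim h'^2H'^{\gamma+3}\log(2+H'/h').
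\]
Together with \eqref{eq:cover} and $k\ge0$, this yields
\[
Z_VD^2\lesssim\omega(V)H^{\gamma+3}\log(2+H/h).
\]
We have $H/h\le V/h\lesssim V^3(1+r)$. If $r\le8V$, the logarithm is $O(1+\log V)$. If $r>8V$, the additional $\log r$ is absorbed by \eqref{eq:gain} with $n=1$. Since $0\le\gamma+3<1$,
\[
Z_VD^2\lesssim\omega(V)(1+\log V)(1+V^{-b}\sigma_V)\lesssim1+\omega(V)\sigma_V\lesssim\Gamma .
\]

(4) \emph{The zeroth order coefficient.} If $\gamma=-3$, then $c[\Psi]=8\pi\Psi\lesssim1$. If $\gamma\ge0$, then $c[\Psi]\lesssim\lambda^\gamma\bar\rho+\int\lambda_*^\gamma\Psi_*\,dv_*$, and Lemma \ref{lem:moments} applies. Let $-3<\gamma<0$. Each $\mathcal C_j$ lies in a ball of radius $C2^jH$, so
\[
c[\Psi]\lesssim\sum_V\omega(V)V^{-k}H^{\gamma+3}.
\]
For $\gamma\ge-2$ we have $V^{-k}H^{\gamma+3}\le V^{b-2}H\le\sigma_V$. For $\gamma<-2$ we have $V^{-k}H^{\gamma+3}\le1+H\le1+\sigma_V$. In both cases the sum is $O(\Gamma)$.
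\end{proof}

The next lemma turns this bound into upper and lower barriers.

\begin{lemma}[Comparison]\label{lem:comparison}
There are $\delta_0,C_0>0$ such that the following holds for $0<\delta\le\delta_0$ and $T<1$. Let $a\ge0$ be a symmetric matrix field with $|a|\le\delta Z$, and let $0\le c\le\delta c[\Psi]$. Let $f$ be a classical solution of
\[
\T f=a:\nabla_v^2f+cf
\]
on $[0,T]$, with $f/\Psi$ bounded. If $m_-\le f/\Psi\le m_+$ at $t=0$, where $m_\pm>0$, then
\[
e^{-C_0\delta}m_-\le f/\Psi\le e^{C_0\delta}m_+\qquad\text{on }[0,T]\times\R^6 .
\]
\end{lemma}

\begin{proof}
Define
\[
E=1+\frac{x\cdot v}{\jx\lambda}+2\int_0^t\Gamma(1-s)\,ds .
\]
By \eqref{eq:Gamma}, $0\le E\lesssim1$. Also $|\nabla_v^jE|\lesssim\lambda^{-j}$ for $j=1,2$, and
\[
\T E=\frac{|v|^2\jx^2-(x\cdot v)^2}{\lambda\jx^3}+2\Gamma\ge\frac{|v|^2}{\lambda\jx^3}+2\Gamma\ge\Gamma+\lambda\jx^{-3}=:\mathcal R .
\]
For $0<\mu\le1$ let $U_\pm=\Psi e^{\pm\mu E}$ and $\widetilde U=\lambda\sqrt P\,U_+$. By \eqref{eq:derivatives}, each of these three functions $U$ satisfies $|\nabla_v^2U|\lesssim D^2U$. Proposition \ref{prop:key} then gives
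\[
|a:\nabla_v^2U+cU|\le C_1\delta\,\mathcal R\,U .
\]
Take $\mu=2C_1\delta$, which is at most $1$ if $\delta_0$ is small. Since $\T\Psi=\T P=0$, the functions $U_+$ and $\widetilde U$ are strict supersolutions, and $U_-$ is a strict subsolution.

Let $\eta>0$ and $u=f-m_+U_+-\eta\widetilde U$. Then $u<0$ at $t=0$. Since $b>-1$, we have $\lambda\sqrt P\to\infty$ as $|x|+|v|\to\infty$, uniformly in $t$. So $u<0$ outside a compact set. At a first zero of $u$ we would have $\T u\ge0$ and $\nabla_v^2u\le0$, which contradicts $\T u<a:\nabla_v^2u+cu$. Hence $u<0$. The same argument gives $f>m_-U_--\eta\widetilde U$. Letting $\eta\to0$ finishes the proof.
\end{proof}

From now on $\delta\le\delta_0$. By the lemma, every classical solution of \eqref{eq:L} with \eqref{eq:data} and $0\le f\le\delta\Psi$ satisfies
\begin{equation}\label{eq:close}
|f-\eps\Psi|\le C_2\delta\,\eps\Psi .
\end{equation}
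We require $C_2\delta\le1/2$. Then \eqref{eq:twosided} follows from \eqref{eq:close} and \eqref{eq:m3}. One more smallness condition on $\delta$ will be imposed in Section \ref{sec:blowup}.

\begin{remark}\label{rem:class}
For $\gamma<1$, the assumption $f\le\delta\Psi$ follows from the weaker one that $f/\Psi$ is bounded on $[0,T]\times\R^6$ for each $T<1$. Indeed, on $[0,T]$ either $r\ge\tau|v|/2$ and $\lambda\lesssim_T\jx$, or $P\gtrsim_T\lambda^{2+2b}$. Since also $\lambda^{\gamma_+}=o(\lambda)$, the middle expression in \eqref{eq:key} is at most $\eta\lambda\jx^{-3}+C_{\eta,T}$ for every $\eta>0$.

Given $\mu\in(0,1)$, we can therefore repeat the preceding proof with the barrier $\Psi\exp(\mu\,x\cdot v/(\jx\lambda)+Lt)$ and $L$ large. It shows that $\sup(f/\Psi)$ grows by at most $e^{2\mu+Ls}$ over any interval of length $s$ in $[0,T]$. Choose $\mu$ and $s$ so that this factor is less than $4/3$. If $f\le\frac32\eps\Psi$ on $[0,t_0]$, then $f\le\delta\Psi$ on $[0,t_0+s]$, and \eqref{eq:close} restores $f\le\frac32\eps\Psi$ there. Finitely many steps reach $T$.
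\end{remark}

\subsection{Construction of a classical solution}

We use two interior estimates for linear kinetic equations. Let $Q_s=(-s^2,0]\times B_{s^3}\times B_s$, and suppose $\Lambda^{-1}\Id\le a\le\Lambda\Id$ in $Q_1$.
\begin{enumerate}[label=(\alph*)]
\item \emph{H\"older estimate} \cite{GIMV}. If $\T u=\dv_v(a\nabla_vu)+B\cdot\nabla_vu+F$ in $Q_1$ with $|B|\le\Lambda$, then
\[
\|u\|_{C^\alpha(Q_{1/2})}\le C\big(\|u\|_{L^\infty(Q_1)}+\|F\|_{L^\infty(Q_1)}\big),
\]
where $\alpha>0$ and $C$ depend only on $\Lambda$.
\item \emph{Schauder estimate} \cite{HS,IM}. If $u$ is smooth and $\T u=a:\nabla_v^2u+F$ in $Q_1$, then $\nabla_vu$, $\nabla_v^2u$ and $\T u$ are bounded in some $C^{\alpha'}(Q_{1/2})$, $\alpha'>0$, in terms of $\Lambda$, $\|u\|_{L^\infty(Q_1)}$ and the $C^\alpha(Q_1)$ norms of $a$ and $F$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
If $f$ satisfies \eqref{eq:twosided}, then on compact subsets of $\{t<1\}$ the coefficients $A[f]$, $\dv A[f]$ and $c[f]$ are bounded and $A[f]$ is uniformly elliptic. So $f$ is locally H\"older continuous by (a). It remains to construct a solution.

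\emph{Step 1: approximation.} Take $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$, and let $\zeta_n=\zeta(x/4n)\zeta(v/4n)$. Let $\eta_n$ be a smooth probability density supported in $[1/n,2/n]$. We solve
\[
\T f_n=\zeta_n^2\big(A[g_n]:\nabla_v^2f_n+c[g_n]f_n\big),\qquad
g_n(t)=\zeta(v/n)\,\Psi(t)\int\eta_n(s)\frac{f_n}\Psi(t-s)\,ds,
\]
with $f_n(0)=f_\init$. For negative times, $f_n/\Psi$ is defined to be $f_\init/\Psi(0)$.

Because of the delay, this is a linear problem on successive intervals of length $1/n$. The matrix $A[g_n]$ is smooth and positive definite. Hence $\zeta_nA[g_n]^{1/2}$ and $\zeta_n^2c[g_n]$ are smooth and compactly supported in $(x,v)$, and the Feynman--Kac formula gives a smooth solution \cite{SV}. The paths in this formula have bounded velocities, so the behavior of $f_\init$ at infinity plays no role. Outside the support of $\zeta_n$, the ratio $f_n/\Psi$ is constant along free trajectories, so it is bounded on each $[0,T]\times\R^6$.

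If $f_n$ satisfies \eqref{eq:close} up to some time, then $0\le g_n\le\delta\Psi$ for a further time $1/n$. Lemma \ref{lem:comparison} then extends \eqref{eq:close} to that interval. By induction, $f_n$ exists and satisfies \eqref{eq:close} on $[0,1)$.

\emph{Step 2: H\"older estimates.} Let $K$ be a compact subset of $(0,1)\times\R^3$, and let $n$ be large. In this step constants may depend on $K$ and $\eps$, but not on $n$. For $(t,x)$ near $K$ we have $P\approx\lambda^{2+2b}$, so
\[
f_n\approx\Psi\approx p(v):=\lambda^{-k-50}\omega(\lambda).
\]
Thus $g_n\gtrsim1$ on $B_1$ and $g_n\lesssim\lambda^{-50}$. It follows that $|\dv A[g_n]|+c[g_n]\lesssim\lambda^2$ and
\[
A[g_n]\xi\cdot\xi=\int|v-v_*|^\gamma\,|(v-v_*)\times\xi|^2\,g_n(v_*)\,dv_*\approx\lambda^\gamma\big(|v\times\xi|^2+|\xi|^2\big).
\]
For the lower bound, integrate over $B_1$ only. For the upper bound, separate the regions $|v-v_*|\ge\lambda/2$ and $|v-v_*|<\lambda/2$.

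We use the change of variables of \cite{CSS}. Fix $(t_0,x_0)\in K$ and $|v_0|\le3n$, and let $\lambda_0=\langle v_0\rangle$. Let $M$ be the symmetric matrix with $M\xi\cdot\xi=\lambda_0^\gamma(|v_0\times\xi|^2+|\xi|^2)$. Its eigenvalues lie in $[\lambda_0^{-3},\lambda_0^3]$. With $d=d_K\lambda_0^{-4}$ and $d_K$ small, set
\[
t=t_0+d^2t',\qquad x=x_0+d^2t'v_0+d^3M^{1/2}x',\qquad v=v_0+dM^{1/2}v'.
\]
For $(t',x',v')\in Q_1$ we have $\zeta_n=1$, and $f_n$ solves an equation of type (a) with
\[
a=M^{-1/2}A[g_n]M^{-1/2},\qquad B=-dM^{-1/2}\dv A[g_n],\qquad F=d^2c[g_n]f_n .
\]
The constant $\Lambda$ is independent of $v_0$, and $|f_n|+|F|\lesssim p(v_0)$. The inverse change of variables has Lipschitz constant $O(\lambda_0^{15})$. Hence there is $\alpha>0$, independent of $v_0$ and $n$, such that
\[
\|f_n\|_{C^\alpha(K\times B_1(v_0))}\lesssim\lambda_0^{15}p(v_0)\qquad\text{for }|v_0|\le2n+1 .
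\]
Near $K$ we have $|\nabla_{t,x,v}\log\Psi|\lesssim\lambda^3$. Applying the last estimate on a slightly larger compact set, we obtain $\|g_n\|_{C^\alpha(K\times B_1(v_0))}\lesssim\lambda_0^{-35}$ for all $v_0$. Therefore $A[g_n]$ and $c[g_n]$ are locally bounded in $C^\alpha$.

\emph{Step 3: the limit.} By (b), along a subsequence, $f_n$, $\nabla_vf_n$, $\nabla_v^2f_n$ and $\T f_n$ converge locally uniformly for $0<t<1$. Call the limit $f$. Then $g_n\to f$ locally uniformly, and dominated convergence gives $A[g_n]\to A[f]$ and $c[g_n]\to c[f]$. So $f$ solves \eqref{eq:L} and satisfies \eqref{eq:close}.

Finally, for $t\le1/2$ both $f_n$ and its coefficients are bounded on the unit ball around any $(x_0,v_0)$, uniformly in $n$. On that ball we compare $f_n-f_\init$ with $\pm\big(Lt+L'(|x-x_0|^2+|v-v_0|^2)\big)$, where $L\gg L'\gg1$. This gives $|f_n(t)-f_\init|\le Lt$, with $L$ locally bounded in $(x_0,v_0)$. Hence $f$ is continuous up to $t=0$ and $f(0)=f_\init$.
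\end{proof}

\section{Blow-up at the focusing time}\label{sec:blowup}

We detect the heating of the slow particles with one test function. Let $G(v)=\Psi(1,0,v)=\lambda^{-k}\omega(\lambda)$. This function is radial and $\Delta G(0)<0$. We can therefore choose a radial $\psi\in C_c^\infty(B_1)$ with $\int\psi\,\Delta G\,dv=3$, and then $\int G\,\nabla^2\psi\,dv=\Id$. By \eqref{eq:close}, if $\delta$ is small enough,
\begin{equation}\label{eq:positive}
\int f\,\nabla^2\psi\,dv\ge\frac\eps2\Id\qquad\text{for }(t,x)\text{ near }(1,0),\ t<1 .
\end{equation}
This is our last condition on $\delta$.

\begin{lemma}\label{lem:heating}
Let $S(t,x)=\int Q(f)\psi\,dv$ and $M_s(t,x)=\int\lambda^s\Psi\,dv$. There are $c_0,C>0$ such that, for $(t,x)$ near $(1,0)$,
\[
c_0M_{\gamma+2}-C(1+M_{\gamma+1})\le\eps^{-2}S\le C(1+M_{\gamma+2}).
\]
\end{lemma}

\begin{proof}
Integration by parts gives
\[
S=\iint ff_*\big(\Phi(v-v_*):\nabla^2\psi(v)+2(\dv\Phi)(v-v_*)\cdot\nabla\psi(v)\big)\,dv\,dv_* .
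\]
The kernels are locally integrable and $f\lesssim\eps$, so the region $|v_*|\le2$ contributes $O(\eps^2)$. For $|v_*|>2$ and $|v|\le1$ we have
\[
|\Phi(v-v_*)-\Phi(v_*)|+|(\dv\Phi)(v-v_*)|\lesssim\lambda_*^{\gamma+1}.
\]
Hence
\[
S=\int_{|v_*|>2}\Phi(v_*)f_*\,dv_*:\int f\,\nabla^2\psi\,dv+O\big(\eps^2(1+M_{\gamma+1})\big).
\]
The matrix $\Phi(v_*)$ is nonnegative and has trace $2|v_*|^{\gamma+2}$. Both bounds now follow from \eqref{eq:positive} and \eqref{eq:twosided}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
i) Let $q=\int f\psi\,dv$ and $J=\int vf\psi\,dv$, so that $\partial_tq+\dv_xJ=S$. Take $\varphi\in C_c^\infty(B_1)$ with $\varphi\ge0$ and $\int\varphi=1$. For small $\ell>0$ put $\varphi_y(x)=\ell^{-3}\varphi((x-y)/\ell)$ and
\begin{equation}\label{eq:balance}
X(y):=\int_{1-\ell}^{1-\ell/2}\!\!\int S\varphi_y\,dx\,dt
=\Big[\int q\varphi_y\,dx\Big]_{t=1-\ell}^{t=1-\ell/2}-\int_{1-\ell}^{1-\ell/2}\!\!\int J\cdot\nabla\varphi_y\,dx\,dt .
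\end{equation}

We first bound $X(0)$ from below. Let $V_0=\ell^{-1/(1+b)}$. If $\tau\le\ell$, $r\le\ell$ and $V_0\le\lambda\le2V_0$, then $P\lesssim1$, because $\beta\le1+b$. For such $(t,x)$,
\[
M_{\gamma+2}\gtrsim V_0^{5+\gamma-k}\omega(V_0)\approx\ell^{-1}|\log\ell|^{-3}.
\]
To estimate the error term, let $V_1=V_0^{1/2}$. For $\ell/2\le\tau\le\ell$ we have
\begin{equation}\label{eq:split}
\ell\sigma_V\le\ell^{1/2}\quad\text{if }V\le V_1,\qquad\ell\sigma_V\le2\quad\text{for all }V .
\end{equation}
By \eqref{eq:m1}, $\ell M_{\gamma+1}\lesssim\sum_V\omega(V)\ell\sigma_V/V\lesssim\ell^{1/2}+V_1^{-1}$. Both terms are positive powers of $\ell$. Lemma \ref{lem:heating} thus gives, for small $\ell$,
\begin{equation}\label{eq:lower}
X(0)\gtrsim\eps^2|\log\ell|^{-3}.
\end{equation}

Suppose that $f\in C^\alpha((1-R,1)\times B_R\times B_1)$. Then $q$ and $J$ are of class $C^\alpha$. Since $\int\nabla\varphi_0\,dx=0$, both terms on the right of \eqref{eq:balance} are $O(\ell^\alpha)$ when $y=0$. This contradicts \eqref{eq:lower}.

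Now let $\gamma<1$, so that $\beta>0$, and choose $y$ with $|y|=V_1^{-\beta/2}$. Then $|y|$ is a positive power of $\ell$ and $|y|\ge\ell^{1/4}$. On the support of $\varphi_y$ we have $r\approx|y|$. Hence, for $V>V_1$,
\[
(h/V)^2\le(V^\beta r)^{-2}\lesssim V_1^{-\beta}.
\]
By \eqref{eq:m1} and \eqref{eq:split}, $\ell M_{\gamma+2}\lesssim\ell^{1/2}+V_1^{-\beta}$ there. Lemma \ref{lem:heating} and \eqref{eq:lower} yield
\[
X(0)-X(y)\gtrsim\eps^2|\log\ell|^{-3}.
\]
If $[f(t,\cdot,v)]_{C^\alpha(B_R)}$ were bounded for $|v|\le1$ and $t$ near $1$, then \eqref{eq:balance} would give $|X(0)-X(y)|=O(|y|^\alpha+\ell^\alpha)$. This is again a contradiction.

ii) At $x=0$ we have $P\approx1+(\lambda/V_\tau)^{2+2b}$, where $V_\tau=\tau^{-1/(1+b)}$. For $s\in\{0,2\}$ and $k<3+s$, it follows that
\[
\int|v|^s\Psi(t,0,v)\,dv\approx V_\tau^{3+s-k}\omega(V_\tau).
\]
With \eqref{eq:twosided}, this gives the rates for $\rho$ and $\mathcal E$. Since $\Psi(t,0,\cdot)$ is even,
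\[
3\rho\theta=\min_u\int|v-u|^2f\,dv\approx\eps\min_u\int|v-u|^2\Psi\,dv=\eps\int|v|^2\Psi\,dv\approx\mathcal E
\]
at $x=0$. If $k<3$, we get $\theta\approx V_\tau^2$. If $3\le k<5$, then $\rho\lesssim\eps\int\lambda^{-3}\omega(\lambda)\,dv$ is bounded, so $\theta\to\infty$.

iii) The first claim is \eqref{eq:m2}. If $\gamma\le0$, then for bounded $v$ the coefficients $A[f]$, $\dv A[f]$ and $c[f]$ are controlled by $\sup f+\rho+\mathcal E$. They are therefore bounded up to $t=1$, locally in $\{x\ne0\}$. The lower bound in \eqref{eq:twosided} gives local ellipticity up to $t=1$, and (a) applies.

iv) For $k\ge5$ we have $(1+|v|^2+|\log\Psi|)\Psi\lesssim\lambda^{-3}\omega(\lambda)$, which is integrable in $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
Fix $k$ as in \eqref{eq:k}. Increasing $m$ if necessary, we may assume $k\le m<5+\gamma$. Replace $\Psi$ by $\Psi_m=\lambda^{k-m}\Psi$, keeping $b$, $\beta$ and $N$. We still have $\T\Psi_m=0$ and \eqref{eq:derivatives}, while the moments, $Z$ and $c[\Psi]$ can only decrease. So the proofs of Theorem \ref{thm:exist} and Lemma \ref{lem:heating} apply to $\Psi_m$, with constants that depend also on $m$. We obtain a classical solution with $f\approx\eps\Psi_m$ and $f\le\lambda^{-m}$.

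For every $\eta>0$ we have $M_{\gamma+1}\le\eta M_{\gamma+2}+C_\eta$. By monotone convergence, as $t\to1^-$,
\[
M_{\gamma+2}(t,0)\to\int\lambda^{\gamma+2-m}\omega(\lambda)\,dv=\infty,
\]
because $m<5+\gamma$. Lemma \ref{lem:heating} then shows that $\int\psi\,\T f(t,0,v)\,dv=S(t,0)\to\infty$. Since $\psi$ is supported in $B_1$, the theorem follows.
\end{proof}

\end{document}
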